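# Graphs of Euler genus $g$ have twin-width at most $(1+o(1))\sqrt{5g}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the maximum twin-width of a graph embeddable in a surface of Euler genus $g$ lies between $2.087\sqrt g$ and $2.237\sqrt g$ for all large $g$. The previous leading constants, due to Kráľ, Pekárková and Štorgel, were about $1.22$ and $123.4$. The upper bound follows from two new results. First, up to an error of $o(\sqrt g)$, the twin-width is attained on an induced subgraph with $o(g)$ vertices. Second, every graph with $m$ edges has twin-width at most $(1+o(1))\sqrt{5m/3}$, which improves the bound $(1+o(1))\sqrt{3m}$ of Ahn, Hendrey, Kim and Oum.

## 1. Introduction

Twin-width, written $\operatorname{tww}$, was introduced by Bonnet, Kim, Thomassé and Watrigant [5]. To our knowledge, the best previous bounds are the following.

* **Surfaces.** Kráľ, Pekárková and Štorgel [8] proved that graphs of Euler genus $g$ have twin-width at most $18\sqrt{47g}+O(1)\approx123.4\sqrt g$. This improved the bound $205g+583$ of Bonnet, Kwon and Wood [6]. They also gave the lower bound $(1-o(1))\sqrt{3g/2}$, and remarked without proof that refining their method would give an upper constant of about $20$.
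* **Edges.** Ahn, Hendrey, Kim and Oum [2] proved that graphs with $m$ edges have twin-width at most $(1+o(1))\sqrt{3m}$. They showed that the best constant in front of $\sqrt m$ is at least $4\sqrt6/9\approx1.089$, and asked for its value.

Our main result reduces the ratio between the two bounds for surfaces from about $100.76$ to less than $1.072$.

**Theorem 1.** Every graph embeddable in a surface of Euler genus $g$ has twin-width at most $(1+o(1))\sqrt{5g}$ as $g\to\infty$, and hence at most $2.237\sqrt g+O(1)$. For all large $g$, every surface of Euler genus $g$ embeds a graph of twin-width at least $2.087\sqrt g$.

The upper bound does not use product structure. It comes from the next two theorems.

**Theorem 2.** Every graph $G$ of Euler genus at most $g$ has an induced subgraph $H$ such that, as $g\to\infty$,
$$|V(H)|=O\Big(g\,\frac{\ln\ln g}{\ln g}\Big)\qquad\text{and}\qquad \operatorname{tww}(G)\le \operatorname{tww}(H)+O\Big(\sqrt g\,\frac{\ln\ln g}{\ln g}\Big).$$

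**Theorem 3.** Every graph with $m$ edges has twin-width at most $(1+o(1))\sqrt{5m/3}$ as $m\to\infty$.

By Euler's formula, the graph $H$ of Theorem 2 has at most $(3+o(1))g$ edges. Applying Theorem 3 to $H$ gives the upper bound of Theorem 1.

The lower bound, proved in Section 6, quantifies an obstruction found by Ahn, Chakraborti, Hendrey, Kim and Oum [1]. Together with Theorem 3, it also places the constant asked for in [2] between $1.205$ and $1.291$. We do not determine either constant exactly, and the $o(1)$ terms given by our proofs tend to zero very slowly.

## 2. Conventions

Graphs are finite and simple. Two disjoint vertex sets are *homogeneous* if all or none of the possible edges between them are present.

Let $\mathcal P$ be a partition of $V(G)$. In the quotient graph $G/\mathcal P$, two parts are adjacent if some edge joins them. The *degree* of a part is its degree in $G/\mathcal P$. Its *red degree* is the number of other parts not homogeneous to it, which is at most its degree.

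The twin-width of $G$ is the least $d$ such that, starting from singletons, one can merge two parts at a time until one part remains, keeping all red degrees at most $d$. This is equivalent to the trigraph definition [4]. The empty graph has twin-width $0$.

We use three simple observations.

* A merge does not increase the degree of any other part, and the degree of the new part is at most the sum of the two old degrees.
* The red degree of a singleton is at most the number of non-singleton parts.
* Once at most $d$ parts remain, arbitrary merges keep all red degrees below $d$.

An $n$-vertex graph of Euler genus at most $g$ has at most $3n+3g$ edges, and at most $2n+2g$ edges if it is bipartite.

We also use Ramsey's theorem for hypergraphs and Hoeffding's inequality. The latter says that a sum of independent variables with ranges of lengths $c_i$ deviates from its mean by at least $x$ in a given direction with probability at most $\exp(-2x^2/\sum c_i^2)$.

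## 3. Proof of Theorem 2

### 3.1 Reduction to size $O(g)$

We start by merging adjacent or twin vertices of small degree, as is done for minor-closed classes in [4]. Stopping at $O(g)$ vertices makes the degree bound independent of $g$.

**Lemma 4.** Let $g\ge1$. A graph of Euler genus at most $g$ with $n>13g$ vertices has two vertices of degree at most $84$ that are adjacent or have the same neighbourhood.

*Proof.* Suppose not. Let $B$ be the set of vertices of degree greater than $84$, so that $84|B|\le6n+6g$. The other vertices have pairwise distinct neighbourhoods, all contained in $B$. We count them by degree.

* At most $|B|+1$ have degree at most $1$.
* At most $3|B|+3g$ have degree $2$, because these vertices define the edges of a simple minor with vertex set $B$.
* If $z$ have degree at least $3$, then $3z\le2(z+|B|)+2g$, so $z\le2|B|+2g$.

Thus $n\le7|B|+5g+1\le(n+g)/2+5g+1$. This gives $n\le11g+2\le13g$, a contradiction. ∎

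**Lemma 5.** There is an absolute constant $C$ with the following property. If $G$ has Euler genus at most $g$, where $g\ge1$, then merges with red degrees at most $C$ lead to a partition $\mathcal P$ such that:

1. the graph $F=G/\mathcal P$ satisfies $|V(F)|+2|E(F)|\le Cg$;
2. every part of degree greater than $C$ is a singleton of red degree $0$.

*Proof.* Put $d=168$. Starting from singletons, apply Lemma 4 repeatedly to the quotient and merge the two parts it provides. Each step contracts an edge or deletes a twin, so every quotient is a minor of $G$. We obtain partitions $\mathcal Q_0,\dots,\mathcal Q_r$ with $|\mathcal Q_r|\le13g$, in which every non-singleton part has degree at most $d$.

Let $B_i$ be the set of vertices forming singletons of degree greater than $d$ in $\mathcal Q_i$. Then $B_{i+1}\subseteq B_i$. Define $\mathcal P_i$ by splitting each part of $\mathcal Q_i$ according to the neighbourhoods of its vertices in $B_i$. Each part splits into at most $2^d$ pieces. Moreover, $\mathcal P_0$ consists of singletons and $\mathcal P_i$ refines $\mathcal P_{i+1}$.

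Pass from $\mathcal P_i$ to $\mathcal P_{i+1}$ by merges in any order. A vertex of $B_{i+1}$ is homogeneous to all other parts of $\mathcal P_{i+1}$, so its red degree is $0$ throughout. Every other current part lies in a part of $\mathcal Q_{i+1}$ of degree at most $d$. Each part of $\mathcal Q_{i+1}$ contains at most $2^{d+1}$ current parts. Hence these other parts have degree at most $(d+1)2^{d+1}$.

Take $\mathcal P=\mathcal P_r$. Its quotient has at most $13\cdot2^dg$ vertices and $42\cdot4^dg$ edges. ∎

### 3.2 Parts of small degree contribute little

We now group the parts of small degree by coarse information about their neighbours. This is inspired by the labelling argument of Hendrey, Norin, Steiner and Turcotte [7]. Here the information must also be compatible with an optimal merging sequence for the vertices of large degree.

Let $g$ be large, and take $\mathcal P$ and $F$ from Lemma 5. Put
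$$N=Cg,\quad \kappa=\Big\lfloor\frac{\ln N}{20\ln\ln N}\Big\rfloor,\quad t=\kappa^7,\quad s=\Big\lceil\frac{\sqrt N}{\kappa^2}\Big\rceil,\quad u=\frac{3\sqrt N}{\kappa^5}.$$
Then $\kappa>C$ and $\kappa^5(3t)^\kappa\le\kappa^{9\kappa}\le\sqrt N$. In particular, $t\le(3t)^\kappa\le u/3$.

Give each $v\in V(F)$ the weight $\deg_F(v)+1$, so the total weight is at most $N$. Let $X$ be the set of vertices of weight greater than $\kappa$, and let $Y=V(F)\setminus X$. By Lemma 5, the members of $X$ are singletons of red degree $0$, and we regard them as vertices of $G$.

Set $H=G[X]$ and $D=\operatorname{tww}(H)$. Since $|X|\le N/\kappa$, it remains to show that $\operatorname{tww}(G)\le D+O(\sqrt N/\kappa)$.

**Blocks.** We modify an optimal merging sequence of $H$. First *freeze* each vertex of weight greater than $N/t$ as a part on its own. Then follow the sequence restricted to the unfrozen vertices. Whenever a part reaches weight greater than $N/t$, freeze it. Frozen parts take no part in later merges.

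At most $t$ parts are frozen. At each step, the modified partition refines the original one, and each original part contains at most one unfrozen part. So the modified sequence has red degrees at most $D+t+1$ in $H$. It ends with at most $t+1$ parts, which we call *blocks*.

Also split $Y$ greedily into at most $t+1$ blocks of weight at most $2N/t$. There are at most $3t$ blocks in total. Each has weight at most $2N/t$ or is a single vertex of $X$.

**Chunks.** The *type* of $y\in Y$ is the set of blocks meeting its closed neighbourhood in $F$. A type has at most $\kappa$ members, so there are at most $(3t)^\kappa$ types. Split the vertices of each type into *chunks* of size $s$, with at most one smaller chunk per type. The number of chunks is at most $N/s+(3t)^\kappa\le2\kappa^2\sqrt N$. Two facts will be used.

* **(a)** A block of weight at most $2N/t$ belongs to the types of at most $2N/t$ vertices. Hence it belongs to the types of at most $2N/(ts)+(3t)^\kappa\le u$ chunks.
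* **(b)** A block $\{x\}\subseteq X$ is homogeneous to every chunk. Indeed, the type determines adjacency to $x$ in $F$, and $x$ has red degree $0$ in $\mathcal P$.

Consequently, every subset of a block in $X$ is homogeneous to all but at most $u$ chunks.

**Phase 1.** Merge each chunk into one part, treating one chunk at a time and adding its members one by one. Parts in $Y$ have degree at most $\kappa s$. Each chunk contains at most one new part, so vertices of $X$ have red degree at most $u$.

**Phase 2.** Run the modified sequence on $X$. Chunks still have degree at most $\kappa s$. Parts in $X$ have red degree at most $D+t+1+u$.

After this phase every chunk has degree at most $\kappa u$. Indeed, each adjacent block in $X$ belongs to its type. Each adjacent chunk has a type sharing a block in $Y$ with its type, and (a) applies to that block.

**Phase 3.** Divide the chunks into at most $2\sqrt N/\kappa+1$ groups of at most $\kappa^3$ chunks each. Merge one group at a time, adding its chunks one by one. Parts in $Y$ have degree at most $\kappa^4u=3\sqrt N/\kappa$. Parts in $X$ have red degree at most $t+u+2\sqrt N/\kappa+1$.

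Now $O(\sqrt N/\kappa)$ parts remain, and we finish arbitrarily. All red degrees were at most $D+O(\sqrt N/\kappa)$, which proves Theorem 2. ∎

## 4. Elementary inequalities

For $p\in[0,1]$, write
$$q=1-p,\qquad r_M=1-p^M-q^M.$$
Thus $r_{ab}$ is the probability that given disjoint sets of sizes $a$ and $b$ are not homogeneous in the random graph $G(n,p)$.

For $a\ge2$ we have $r_a\le apq$, because a non-constant cyclic binary word contains the pattern $10$. For $\sigma>0$, minimising over $x$ gives
$$10e^{-x}+\sigma x\ \ge\ \psi(\sigma):=\sigma\big(1+\ln(10/\sigma)\big).\tag{1}$$

**Lemma 6.** The following hold for integers $a$ and $M$.

1. $r_M\le\frac12+\frac14Mp$ for $M\ge2$.
2. $1-q^M\le\frac12+(\frac M5+1)p$ for $M\ge1$.
3. $r_a^2\le\frac5{18}(2a-1)p$ for $a\ge2$.
4. $r_M-Mpq\le\frac12-\frac45(M+1)pq^2$ for $M=4$ and for $M\ge6$.

*Proof.* **Part 1.** We have $r_2\le\frac12$. For $M\ge3$, put $w=q^{M/3}\ge1-Mp/3$. Since $4w^3-3w+1=(w+1)(2w-1)^2\ge0$, we get $q^M\ge\frac34w-\frac14\ge\frac12-\frac14Mp$.

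**Part 2.** Since $q\ge e^{-p}(1-p^2)$, we have $q^M\ge e^{-Mp}(1-Mp^2)\ge e^{-Mp}-p$. Taking $\sigma=2$ in (1) gives $e^{-x}\ge\frac12-\frac x5$, and the claim follows.

**Part 3.** For $a=2,3$, use $r_a=apq$ and $pq^2\le4/27$.

For $a\ge4$, consider $f(w)=(1-w)(1+w+w^2+w^3)^2$ on $[0,1]$. Its endpoint values are $1$ and $0$. An interior critical point satisfies $7w^3=1+w+w^2$, which forces $w<0.673$. At that point $f(w)=8w^3(1-w^4)$. This last expression increases on $[0,0.673]$ and is less than $1.94$ at $0.673$. Hence $f\le35/18$.

With $w=q^{a/4}\ge1-ap/4$, we obtain
$$r_a^2\le(1-w^4)^2=(1-w)f(w)\le\tfrac{35}{72}ap\le\tfrac5{18}(2a-1)p.$$

**Part 4.** Replacing $p>\frac12$ by $1-p$ preserves the left side and does not increase the right side. So assume $p\le\frac12$. Ten times the right side minus the left side equals
$$J_M=10(p^M+q^M)-5-8pq^2+Mpq(2+8p).$$
Put $z=pq$. Using $r_4=4z-2z^2$ and $r_6=6z-9z^2+2z^3$, one checks that
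$$J_4=5(1-2q^2)^2,\qquad J_6=(1-6z)^2\big(5-\tfrac z2\big)+2z^2(1-z)+\tfrac z2(3-14p)^2.$$
Both are nonnegative.

If $\frac15\le p\le\frac12$ and $M\ge6$, then $p^{M-1}+q^{M-1}\le0.2^5+0.8^5=0.328$. Therefore
$$J_{M+1}-J_M=pq\big(2+8p-10(p^{M-1}+q^{M-1})\big)\ge0,$$
and the claim follows by induction.

Finally let $p\le\frac15$. Put $x=-M\ln q\le Mp/\sqrt q$ and $\sigma=2+5p-\frac{45}4p^2\in[2,2.55]$. Since $q^{3/2}\ge1-\frac32p+\frac38p^2$, we have
$$Mpq(2+8p)\ge xq^{3/2}(2+8p)\ge\sigma x.$$
The function $\psi$ is concave, with $\psi(2)>5.218$ and $\psi(2.55)>6.034$. Hence $\psi(\sigma)\ge5.218+1.48(\sigma-2)$. By (1),
$$J_M\ge\psi(\sigma)-5-8pq^2\ge0.218-0.6p-0.65p^2-8p^3\ge0.008.\qquad∎$$

The constant in Theorem 3 comes from the next inequality.

**Lemma 7.** Let $a\ge2$ and $b\ge1$ be integers. Let $L\ge b$ and $K\ge\frac{2a-1}{2b+1}L$ be real. Then
$$(L-b)r_a+r_{ab}\le\tfrac12+\tfrac5{12}KLp.$$

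*Proof.* If $b=1$, the left side is $Lr_a\le\frac12+\frac12L^2r_a^2$, and Lemma 6(3) gives the result.

If $b\ge2$, then $M=ab$ is $4$ or at least $6$. Use $r_a\le apq$ and Lemma 6(4), and then maximise a quadratic in $q$:
$$(L-b)r_a+r_M\le\tfrac12+p\big(Laq-\tfrac45(M+1)q^2\big)\le\frac12+\frac{5a^2L^2p}{16(ab+1)}.$$
It remains to check that $3a^2(2b+1)\le4(2a-1)(ab+1)$. The right side minus the left side is $(a-2)(2ab-3a+2)\ge0$. ∎

## 5. Proof of Theorem 3

We open about $k=\sqrt{5m/3}$ bins and distribute the vertices so that the bins have comparable degree sums. Grouping by degree sums is also the starting point of [2]. Our gain comes from filling all the bins in parallel, on a fixed schedule. By the time a bin has a large degree sum, many of its edges lead to the same parts.

Fix an integer $h\ge10$, put $\eta=1/h$, and let $m$ be large in terms of $h$. Set
$$k=\sqrt{5m/3},\qquad\Lambda=6k/5,\qquad\text{so that}\quad k\Lambda=2m.$$
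We prove that every graph $G$ with $m$ edges has $\operatorname{tww}(G)\le(1+11\eta)k$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $h$.

For vertex sets $P$ and $Q$, let $\operatorname{vol}(P)$ be the sum of the degrees in $P$. Let $e(P,Q)$ be the number of ordered pairs $(x,y)\in P\times Q$ with $xy\in E(G)$.

### 5.1 Atoms and classes

We partition $V(G)$ into sets called *atoms* and give each atom a *load*. No merges are performed yet.

Let $Z$ be the set of vertices of degree at most $\eta^2\Lambda$. Each vertex $v\notin Z$ forms a *heavy atom*. Its load is the least multiple of $\eta$ that is at least $\max\{1,\Lambda/\deg v\}$.

We split $Z$ into $n_0=\lceil h\operatorname{vol}(Z)/\Lambda+k\rceil$ possibly empty *light atoms*, each of load $h$. List $Z$ by non-increasing degree and cut the list into rows of length $n_0$, the last possibly shorter. Assign each row to the light atoms by an independent uniformly random injection.

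A vertex outside the first row has degree at most the average degree in the preceding row. So each light atom has volume at most $\eta^2\Lambda+\operatorname{vol}(Z)/n_0\le(1+\eta)\eta\Lambda$.

All loads $L(P)$ are multiples of $\eta$ in $[1,h^2]$, and
$$L(P)\operatorname{vol}(P)\le(1+\eta)\Lambda\quad\text{whenever }L(P)>1,\tag{2}$$
$$\sum_P\frac1{L(P)}\le\frac{2m}\Lambda+\eta k+1=(1+\eta)k+1.\tag{3}$$
In particular there are $O(k)$ atoms.

Consider $\sum e(P,Q)^2$, summed over all pairs of atoms of load greater than $1$. It counts pairs of oriented edges $(x,y),(x',y')$ in which $x,x'$ share an atom and $y,y'$ share an atom. All the vertices involved have degree at most $\Lambda$. Given the atoms of up to three other vertices, a vertex of $Z$ lands in a specified atom with probability at most $1/(n_0-3)=O(1/k)$. There are three kinds of candidate pairs.

* There are $O(m)$ pairs using the same edge twice.
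* There are $O(m\Lambda)$ pairs sharing exactly one vertex, each counted with probability $O(1/k)$.
* There are $O(m^2)$ disjoint pairs, each counted with probability $O(1/k^2)$.

So the expected sum is $O(k^2)$. Fix an outcome for which the sum is $O(k^2)$. All but $O(\sqrt k)$ of the atoms $P$ with $L(P)>1$ then satisfy
$$\sum_{Q\text{ light}}e(P,Q)^2\le k^{3/2}.\tag{4}$$
Call those that fail (4) *exceptional*.

Partition the non-exceptional atoms into $O(1)$ nonempty *classes* $\mathcal C_j$, each with at most $\eta k$ atoms. The atoms of a class must be all heavy or all light, and must have a common load $L_j$.

### 5.2 The merging sequence

Put $R=(h^3)!$. Then every $R/L_j$ is an integer, and $h^4/R\le\eta$.

Below we will partition each class into *cells* of $R$ atoms, leaving over $O(1)$ atoms, which are also declared exceptional. We will also order each cell. A cell of load $L$ gets $R/L$ *bins*, and its atoms are dealt to these bins cyclically in the chosen order. Each bin is thus assigned a list of $\lfloor L\rfloor$ or $\lceil L\rceil$ atoms.

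Given these choices, the merging sequence is as follows. In the first two steps we handle one atom at a time and add its vertices one by one.

1. Merge each exceptional atom into one part. Do the same with the first atom of each bin.
2. For each class $j$ and each integer $2\le a\le\lceil L_j\rceil$, there is a *round* $(j,a)$, with *time* $(a-\frac12)/L_j$. In this round, every bin of class $j$ absorbs its $a$-th atom, if it has one. Perform the rounds in order of time, breaking ties in a fixed way.
3. Merge the remaining parts arbitrarily.

An atom that has not yet been handled is *loose*. Its vertices are still singletons.

Just before a round $\rho$ of time $\tau$, a class of load $L$ is in one of two states.

* **Finished.** It has no loose atoms, and its bins hold $\lfloor L\rfloor$ or $\lceil L\rceil$ atoms, with mean $L$. Put $\lambda=0$.
* **Unfinished.** All its bins hold the same number $b<L$ of atoms, and it has $\lambda=L-b$ loose atoms per bin. Its next round has not yet been performed, so
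$$\tau L\le b+\tfrac12.\tag{5}$$

The state, the value of $\lambda$ and the distribution of bin sizes are determined by the schedule. They do not depend on the choice of cells or orders.

Call $(i,a)$ *admissible for $\rho$* if it is a round equal to or preceding $\rho$. Writing $K=L_i$, we then have
$$a\ge2,\qquad K>a-1,\qquad\tau K\ge a-\tfrac12.\tag{6}$$

### 5.3 An estimate for the red degree of a bin

Fix a round $\rho$ of time $\tau$. Let $A=(P_1,\dots,P_a)$ be a tuple of atoms from a class $\mathcal C_i$, with repetitions allowed. Call an atom $Q$:

* *$A$-empty* if $e(P_\nu,Q)=0$ for all $\nu$;
* *$A$-full* if both $Q$ and the class $\mathcal C_i$ are heavy, and $e(P_\nu,Q)=1$ for all $\nu$.

For nonempty $\mathcal S\subseteq\mathcal C_j$, let $\alpha$ and $\beta$ be the proportions of $A$-empty and $A$-full atoms in $\mathcal S$. If $\mathcal C_j$ is heavy, put $\mu=1-\alpha-\beta$. If it is light, let $\mu$ be the average of $\sum_\nu e(P_\nu,Q)$ over $Q\in\mathcal S$. Define
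$$\phi(A,\mathcal S)=\lambda\mu+\operatorname{avg}_b\big(1-\alpha^b-\beta^b\big),\qquad 
\Phi_\rho(A)=\sum_j\frac{|\mathcal C_j|}{L_j}\,\phi(A,\mathcal C_j).$$
Here $\lambda$ and the average over bin sizes $b$ refer to class $j$ just before $\rho$. The quantity $\phi$ is nonnegative and is a concave function of $(\alpha,\beta,\mu)$.

**Claim 8.** Let $(i,a)$ be admissible for $\rho$, and let $\mathcal T\subseteq\mathcal C_i$ be nonempty. If the $a$ entries of $A$ are chosen independently and uniformly from $\mathcal T$, then
$$\mathbb E\,\Phi_\rho(A)\le(1+4\eta)k.$$

*Proof.* Put $K=L_i$. Fix a class $j$, and write $L=L_j$ and $\phi=\phi(A,\mathcal C_j)$. For independent uniform $P\in\mathcal T$ and $Q\in\mathcal C_j$, put
$$p=\Pr[e(P,Q)>0],\qquad \hat p_j=\mathbb E\,e(P,Q)\ge p.$$

Two applications of Jensen's inequality give $\mathbb E\alpha^b\ge(\mathbb E\alpha)^b\ge q^{ab}$. If both classes are heavy, they also give $\mathbb E\beta^b\ge p^{ab}$. Hence, for every $b\ge1$,
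$$\mathbb E(1-\alpha^b-\beta^b)\le
\begin{cases}r_{ab}&\text{if both classes are heavy,}\\ 1-q^{ab}\le r_{ab}+p&\text{in all cases.}\end{cases}\tag{7}$$

Suppose first that $K<3a/5$. By (6), we have $a=2$, $K<6/5$ and $\tau>5/4$. In particular, class $i$ is heavy. If class $j$ is unfinished, then (5) gives $b<L<\frac45(b+\frac12)$. So $b=1$, $L<6/5$, class $j$ is heavy, and $\mathbb E\phi\le Lr_2<1$. If class $j$ is finished, then $\phi\le1$. The claim now follows from (3).

From now on assume $K\ge3a/5$. We show that
$$\mathbb E\phi\le\tfrac12+\big(\tfrac5{12}+2\eta\big)KL\hat p_j.\tag{8}$$

*Case 1: class $j$ is finished.* By Lemma 6(1),
$$\operatorname{avg}_b r_{ab}\le\tfrac12+\tfrac14aLp\le\tfrac12+\tfrac5{12}KLp.$$
If either class is light, then $KL\ge h$, so the extra term $p$ in (7) is at most $\eta KLp$. This gives (8).

*Case 2: class $j$ is unfinished and heavy.* By (5) and (6), we have $K\ge\frac{2a-1}{2b+1}L$. Lemma 7 gives
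$$(L-b)r_a+r_{ab}\le\tfrac12+\tfrac5{12}KLp.$$
If class $i$ is light, the extra terms from (7) total at most $(L-b+1)p\le Lp=\eta KLp$. Again (8) holds.

*Case 3: class $j$ is unfinished and light.* Here $L=h$ and $\mathbb E\mu=a\hat p_j$. By (7) and Lemma 6(2),
$$\mathbb E\phi\le\tfrac12+\big(a(L-\tfrac45b)+1\big)\hat p_j.$$
Put $x=a/K$. By (5) and (6), we have $b\ge\tau L-\frac12$ and $\tau\ge\frac34x$. Therefore
$$a(L-\tfrac45b)+1\le KL\,x(1-\tfrac35x)+\tfrac25a+1\le\tfrac5{12}KL+2K.$$
Since $2K=2\eta KL$, this proves (8).

Finally, $\sum_j|\mathcal C_j|\hat p_j$ is at most the average volume of an atom of $\mathcal T$. By (2), this is at most $(1+\eta)\Lambda/K$. Summing (8) and using (3), we get
$$\mathbb E\,\Phi_\rho(A)\le\tfrac12\big((1+\eta)k+1\big)+\big(\tfrac5{12}+2\eta\big)(1+\eta)\tfrac65k\le(1+4\eta)k.\qquad∎$$

### 5.4 Choosing the cells

Ramsey's theorem turns this bound on average into a bound for every possible bin.

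**Claim 9.** The cells can be chosen so that the following holds. Whenever $(i,a)$ is admissible for $\rho$ and $A$ is an $a$-subset of a cell of class $i$,
$$\Phi_\rho(A)\le(1+6\eta)k.\tag{9}$$

*Proof.* Fix $i$. For each $\rho$ and each admissible $(i,a)$, colour the $a$-subsets of $\mathcal C_i$ *good* or *bad* according to whether (9) holds. The number of colourings and the values of $a$ are bounded in terms of $h$. By repeated use of Ramsey's theorem, there is $R'=R'(h)$ such that any $R'$ atoms of $\mathcal C_i$ include an $R$-set $\mathcal T$ that is monochromatic in every colouring.

The colour of $\mathcal T$ is always good. Indeed, $a$ independent samples from $\mathcal T$ are distinct with probability at least $1-a^2/R\ge1-\eta$. If all $a$-subsets of $\mathcal T$ were bad, then, since $\Phi_\rho\ge0$, we would have
$$\mathbb E\,\Phi_\rho(A)>(1-\eta)(1+6\eta)k\ge(1+4\eta)k.$$
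This contradicts Claim 8.

Extract such sets $\mathcal T$ as cells until fewer than $R'$ atoms of the class remain. The function $\Phi_\rho$ stays defined in terms of the original classes. ∎

### 5.5 Choosing the orders

Let $\rho$ and $A$ be as in Claim 9. We assign costs to the bins and loose atoms of all cells, as they stand just before $\rho$.

* A bin or a loose heavy atom costs $0$ if its current atoms are all $A$-empty or all $A$-full. Otherwise it costs $1$.
* A loose light atom $Q$ costs $\sum_{P\in A}e(P,Q)$.

Let $W_\rho(A)$ be the total cost. It is defined whether or not $A$ is the content of an actual bin.

**Claim 10.** The cells can be ordered so that $W_\rho(A)\le(1+9\eta)k$ for all $\rho$ and $A$ as in Claim 9.

*Proof.* Order the cells independently and uniformly at random, and fix $\rho$ and $A$.

In a cell $\mathcal S$ of load $L$, each loose atom is a uniform element of $\mathcal S$. A bin holding $b$ atoms is a uniform sample without replacement. This differs from sampling with replacement by at most $b^2/R\le\eta$ in total variation. So the expected cost of the cell is at most $\frac RL(\phi(A,\mathcal S)+\eta)$.

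The quantities $\alpha,\beta,\mu$ are averages over atoms. Since $\phi$ is concave, and is nonnegative on the set of leftover atoms,
$$\sum_{\text{cells }\mathcal S\subseteq\mathcal C_j}R\,\phi(A,\mathcal S)\le|\mathcal C_j|\,\phi(A,\mathcal C_j).$$
By (3) and (9), it follows that $\mathbb E\,W_\rho(A)\le\Phi_\rho(A)+2\eta k\le(1+8\eta)k$.

The costs of different cells are independent. The cost of a cell $\mathcal S$ lies between $0$ and
$$R+\sum_{P\in A}\ \sum_{Q\in\mathcal S\text{ light}}e(P,Q).$$
By (4) and the Cauchy–Schwarz inequality, the squares of these bounds sum to $O(k^{3/2})$. Hoeffding's inequality gives
$$\Pr\big[W_\rho(A)>(1+9\eta)k\big]\le\exp(-\Omega(\sqrt k)).$$
There are only $O(k)$ pairs $(\rho,A)$, so a union bound completes the proof. ∎

### 5.6 The red degrees

Run the sequence of Section 5.2 with these cells and orders.

By (3), the bins and exceptional atoms together number at most $(1+2\eta)k$. This bounds the red degree of every singleton in Steps 1 and 2, and of every part in Step 3. A part contained in one light atom has degree at most $(1+\eta)\eta\Lambda\le k$.

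It remains to consider a bin of class $i$, at some moment of a round $\rho$, that holds a set $A$ of $a\ge2$ atoms. The last of these may be only partly absorbed. Then $(i,a)$ is admissible for $\rho$. The parts not homogeneous to this bin are of three kinds.

* Exceptional atoms. There are $O(\sqrt k)$ of these.
* Bins of the class processed in round $\rho$. There are at most $\eta k$ of these.
* Bins of other classes, and singletons from atoms that were loose just before $\rho$. These parts have not changed since the start of $\rho$. By the definition of the costs, at most $W_\rho(A)$ of them are not homogeneous to our bin.

By Claim 10, the red degree is at most $(1+11\eta)k$ for large $m$. Since $h$ was arbitrary, Theorem 3 follows. ∎

## 6. The lower bound

Ahn, Chakraborti, Hendrey, Kim and Oum [1] showed that for fixed $0<p<p^*\approx0.4013$, the twin-width of $G(n,p)$ exceeds $(2pq+c)n$ with high probability, for some $c=c(p)>0$. Their threshold comes from comparing the cost of creating parts of size three with that of creating parts of size four. We use the same comparison to get an explicit bound.

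**Proposition 11.** With high probability, $\operatorname{tww}(G(n,1/5))\ge0.3811\,n$.

*Proof.* Put $p=1/5$ and $\ell=\lfloor\sqrt n/7\rfloor$. Fix $a\in\{3,4\}$, disjoint $a$-sets $A_1,\dots,A_\ell$, and a family $\mathcal B$ of disjoint nonempty sets avoiding all the $A_i$.

The events that $A_i$ and $B\in\mathcal B$ are not homogeneous are independent and have probabilities $r_{a|B|}$. By Hoeffding's inequality, with probability $1-\exp(-\Omega(n^{1.3}))$, at least
$$\ell\Big(\sum_{B\in\mathcal B}r_{a|B|}-n^{0.9}\Big)$$
of them occur. There are $\exp(O(n\ln n))$ choices of the sets. So with high probability this holds for all choices, and we assume that it does.

Take any merging sequence with red degrees at most $D$. For $a=3,4$, let $\mathcal P_a$ be the first partition in which the parts of size at least $a$ cover at least $\sqrt n$ vertices. These parts cover at most $\sqrt n+6$ vertices. They contain $\ell$ disjoint $a$-sets, each inside a single part. Averaging over these $a$-sets gives
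$$D\ge\sum_{B\in\mathcal P_a,\ |B|<a}r_{a|B|}-o(n).\tag{10}$$

Let $xn$ be the number of singletons in $\mathcal P_3$. For $a=3$, inequality (10) gives
$$D/n\ge xr_3+\tfrac{1-x}2r_6-o(1)=0.368896+0.111104\,x-o(1).$$

The partition $\mathcal P_3$ refines $\mathcal P_4$, and every part of size three in $\mathcal P_4$ contains a part of odd size of $\mathcal P_3$. So $\mathcal P_4$ has at most $xn+o(n)$ parts of size three. Since $r_4\ge r_8/2$, inequality (10) for $a=4$ gives
$$D/n\ge\tfrac12r_8-x\big(\tfrac32r_8-r_{12}\big)-o(1)\ge0.4161-0.3171\,x-o(1).$$

Use the first bound if $x\ge0.11$, and the second otherwise. In both cases $D/n\ge0.38111-o(1)$. ∎

Archdeacon and Grable [3] proved that for fixed $p\in(0,1)$, the orientable genus of $G(n,p)$ is $(1+o(1))pn^2/12$ with high probability. So $G(n,1/5)$ embeds, with high probability, in an orientable surface of Euler genus $(1+o(1))n^2/30$. By adding handles or crosscaps, it embeds in every surface of larger Euler genus.

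Given a surface of Euler genus $g$, we may therefore take $n=(1-o(1))\sqrt{30g}$. Since $0.3811\sqrt{30}>2.087$, this completes the proof of Theorem 1. ∎

The same graphs have $m=(1+o(1))n^2/10$ edges. Since $0.3811\sqrt{10}>1.205$, the constant $\sqrt{5/3}<1.291$ in Theorem 3 cannot be lowered below $1.205$.
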